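\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Dav}{\mathsf D}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\red}{red}

\begin{document}

\title[Beyond the greedy bound for Davenport constants]
{Beyond the greedy bound for the $j$-wise Davenport constants of elementary $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Dav_j(C_2^r)$ be the least $n$ such that any $n$ vectors in $\F_2^r$ contain $j$ disjoint non-empty zero-sum subsequences. Plagne and Schmid bounded it by repeatedly removing a shortest zero-sum subsequence. Even with the optimal Delsarte bound for binary codes, determined in 2026, this greedy method gives only $2jr/(\log_2(2j)+o(1))$. We prove
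\[
\Dav_j(C_2^r)\le \frac{2jr}{\log_2(2ej)-o(1)}
\]
as $j\to\infty$ and $r/(\log j)^2\to\infty$. Replacing $2e$ by any larger constant would beat the Delsarte bound for binary linear codes. The leading constant $2$ is attained in the part of this range where $r=j^{o(1)}$. The main step shows that a high-rate linear code close to the Hamming bound can be almost perfectly tiled by codewords of almost minimum weight.
\end{abstract}

\maketitle

\section{Introduction}

Given $g_1,\dots,g_n\in C_2^r=\F_2^r$, a \emph{zero-sum set} is a non-empty $Z\subseteq[n]$ with $\sum_{i\in Z}g_i=0$. The zero-sum sets are the supports of the non-zero words of the code with parity-check columns $g_i$. The $j$-wise Davenport constant $\Dav_j(C_2^r)$ of Halter-Koch \cite{HK} is the least $n$ for which there are always $j$ pairwise disjoint zero-sum sets. Put
\[
\alpha_j=\liminf_{r\to\infty}\frac{\Dav_j(C_2^r)}r,\qquad
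\beta_j=\limsup_{r\to\infty}\frac{\Dav_j(C_2^r)}r .
\]

\subsection*{Previous results}
Plagne and Schmid \cite[Theorem 2]{PS} proved that, as $j\to\infty$,
\[
(1-o(1))\frac{j}{\log_2 j}\le\alpha_j\le\beta_j\le(1+o(1))\frac{2j}{\log_2 j},
\]
and conjectured that the lower bound is the truth. Their arguments generalize those of Koml\'os and of Katona and Srivastava for $j=2$. Weighted analogues are studied in \cite{MOSS,BSS}.

To our knowledge, the best available upper bounds for $\beta_j$ all come from the greedy recursion of \cite[Section 4]{PS}. Let $f:[0,1]\to[0,1]$ be a continuous non-increasing upper bound for the asymptotic rate of binary linear codes of relative distance $\delta$. Then $\beta_j\le U_j$, where
\begin{equation}\label{eq:rec}
U_1=1,\qquad U_j=U_{j-1}+u_j,\qquad U_j\bigl(1-f(u_j/U_j)\bigr)=1 .
\end{equation}
In \cite{PS}, $f$ is the Hamming bound or the bound of McEliece, Rodemich, Rumsey and Welch \cite{MRRW}. The latter was improved in 2026 by OpenAI \cite{OAI}, Alrabiah and Guruswami \cite{AG}, and Gay, Jeronimo and Liu \cite{GJL}. Salmon \cite{Sal} then determined the exact rate $\cJ(\delta)$ of Delsarte's linear program, which is the best $f$ now available. The Hamming bound and $\cJ$, and hence all bounds between them, satisfy
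\begin{equation}\label{eq:high}
1-f(\delta)=\frac\delta2\Bigl(\log_2\frac{2e}{\delta}+o(1)\Bigr)\qquad(\delta\to0).
\end{equation}
For every such $f$ the recursion gives
\begin{equation}\label{eq:old}
\beta_j\le U_j=\frac{2j}{\log_2(2j)+o(1)} .
\end{equation}
We verify \eqref{eq:high} and \eqref{eq:old} in Section \ref{sec:compare}. Thus \eqref{eq:old} is the bound to beat.

\subsection*{New results}

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$ there is $K$ such that
\[
\Dav_j(C_2^r)\le\frac{2jr}{\log_2(2ej)-\varepsilon}
\qquad\text{for all } j\ge K \text{ and } r\ge K(\ln j)^2 .
\]
In particular, $\beta_j\le 2j/(\log_2(2ej)-o(1))$.
\end{theorem}

The constant added to $\log_2j$ in the denominator rises from $1$ to $1+\log_2e=2.442\ldots$. This improves \eqref{eq:old} for every sufficiently large $j$, by $(2\ln2-o(1))\,j/(\ln j)^2$. The theorem is sharp in the following two senses. Let $\red(\delta)=\liminf_{n}r_n/n$, where $r_n$ is the least redundancy of a binary linear code of length $n$ and minimum distance greater than $\delta n$.

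\begin{corollary}\label{cor:sharp}
\leavevmode
\begin{enumerate}
\item If $j\to\infty$, $r/(\ln j)^2\to\infty$ and $r=j^{o(1)}$, then $\Dav_j(C_2^r)\sim 2jr/\log_2j$.
\item As $j\to\infty$,
\[
1-\cJ(1/j)-o(1/j)\le \frac1{\beta_j}\le\red(1/j).
\]
If Theorem \ref{thm:main} held with a constant larger than $2e$, then $\red(1/j)>1-\cJ(1/j)$ for all large $j$. That is, binary linear codes would obey a rate bound strictly better than Delsarte's.
\end{enumerate}
\end{corollary}

For $\beta_j$ the improvement is in the second-order term. We do not change its leading constant, so the conjecture of \cite{PS} remains open. By part (2), lowering that constant requires improving the Hamming bound on the redundancy of high-rate linear codes by a constant factor. We also make no claim about the values $j\le10$ tabulated in \cite{PS}.

The greedy method loses because, as terms are used up, the Hamming bound guarantees only longer and longer zero-sum sets. We show that this loss can be avoided.

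\begin{theorem}[Packing theorem]\label{thm:pack}
For $\eta,\tau\in(0,1/2)$ and $A\ge1$ there is $K$ with the following property. Let $n,t,s$ be integers with $t\ge K$, $n\ge Kt$ and $1\le s\le At/\ln(n/t)$. Let $g_1,\dots,g_n\in\F_2^r$, and suppose that
\begin{enumerate}
\item[(a)] $\binom nt\ge 2^re^{\eta t}$;
\item[(b)] every zero-sum set has at least $2t-2s$ elements.
\end{enumerate}
Then there are $\lceil(1-\tau)n/(2t)\rceil$ pairwise disjoint zero-sum sets, each of size at most $2t$.
\end{theorem}

Up to the factor $e^{\eta t}$, condition (a) is what the pigeonhole principle needs to produce a \emph{single} zero-sum set of size at most $2t$. Condition (b) costs nothing in the application, since shorter zero-sum sets can be removed first at a profit.

\subsection*{Method}
We put weights on pairs of $t$-sets with equal sums (Section \ref{sec:weights}). We bound very high moments of the weight inside a random set $Y$ of constant density, and of a complex deformation of that weight (Section \ref{sec:moments}). This lets us truncate to low degree, where positivity shows that $Y$ almost always contains such a pair, even if $\binom{|Y|}t$ is exponentially smaller than $2^r$ (Section \ref{sec:lower}). Finally, a double count shows that the possible remainders after removing zero-sum sets are too numerous to be all exceptional (Section \ref{sec:count}).

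Several ingredients are borrowed. The pigeonhole form of the Hamming bound is used in \cite{PS}. Our weights amount to posterior sampling given the syndrome; compare \cite{AG}. Lemma \ref{lem:spread} is a spreadness estimate in the sense of \cite{ALWZ}. Comparing bits with Gaussians by conditioning, and bounding Gaussian polynomials by isoperimetry, are classical devices \cite{LT}.

Besides elementary inequalities, we use three standard facts.
\begin{itemize}
\item \emph{Maclaurin's inequality.} For $w_1,\dots,w_n\ge0$, the average of $\prod_{i\in I}w_i$ over all $t$-sets $I\subseteq[n]$ is at most $(\frac1n\sum_iw_i)^t$.
\item \emph{Hoeffding's inequality} for sums of independent sub-Gaussian variables.
\item \emph{Gaussian concentration} (Borell, Sudakov--Tsirelson; see \cite[Section 1.1]{LT}). If $G$ is a standard Gaussian vector and $\cA$ is closed with $\PP(G\in\cA)\ge\frac12$, then the Euclidean distance satisfies $\PP(d(G,\cA)>u)\le e^{-u^2/2}$. Integrating gives
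\begin{equation}\label{eq:gauss}
\E\,e^{d(G,\cA)^2/4}\le2 .
\end{equation}
\end{itemize}

\section{Weights on pairs with equal sums}\label{sec:weights}

In Sections \ref{sec:weights}--\ref{sec:count} we assume the hypotheses of Theorem \ref{thm:pack} and put $L=\ln(n/t)$. The positive constants $c,c',C,C_0,\dots$ depend only on $\eta,\tau,A$, and $C$ may change from line to line. The notation $o(\cdot)$ refers to $\min(t,n/t)\to\infty$ with $\eta,\tau,A$ fixed, and is uniform in all other data. We always take $t$ and $n/t$ large. Note that $s=o(t)$.

For a complex function $v$ on a finite set, $m(v)$ denotes its average and $\|v\|^2=m(|v|^2)$. In particular $\|v\|^2=\frac1n\sum_i|v_i|^2$ for $v\in\CC^n$. We write $v^S=\prod_{i\in S}v_i$.

Let $\Omega$ be the family of $t$-subsets of $[n]$. Partition it into at most $2^r$ classes according to the value of $\sum_{i\in I}g_i$. Call a class \emph{large} if it has at least $e^{\eta t/2}$ members, and let $\Omega_0$ be the union of the large classes. By (a),
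\begin{equation}\label{eq:small}
|\Omega\setminus\Omega_0|\le e^{-\eta t/2}|\Omega| .
\end{equation}
Define
\[
\nu(I,J)=\frac1{|\Omega|\,|Q|}\quad\text{if $I\ne J$ lie in the same large class $Q$,}
\]
and $\nu(I,J)=0$ otherwise. Then $\nu$ is symmetric and
\begin{equation}\label{eq:row}
\sum_J\nu(I,J)\le\frac1{|\Omega|}\qquad(I\in\Omega),
\end{equation}
so its total mass is at most $1$. If $\nu(I,J)>0$, then $I\triangle J$ is a zero-sum set of size $2t-2|I\cap J|$. Hence (b) gives
\begin{equation}\label{eq:int}
|I\cap J|\le s\qquad\text{whenever }\nu(I,J)>0 .
\end{equation}

\begin{lemma}\label{lem:spread}
Let $p(S)=\sum_{I\cup J\supseteq S}\nu(I,J)$. For every $\ell\ge0$,
\[
\sum_{|S|=\ell}p(S)^2\le\exp\bigl(Ct-L\min(\ell,t)\bigr).
\]
\end{lemma}

\begin{proof}
First let $|S|=\ell\le t$. We count the pairs with $\nu(I,J)>0$ and $S\subseteq I\cup J$. The number of choices for $T=I\cap J$ is at most
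\[
(en/s)^s=e^{sL}(et/s)^s\le e^{(A+1)t}.
\]
The zero-sum set $Z=I\triangle J$ contains $S\setminus T$, and $t+s+1\le 2t-2s\le|Z|\le2t$. If $Z\neq Z'$ are zero-sum sets of size at most $2t$, then (b) applied to $Z\triangle Z'$ gives $|Z\cap Z'|\le t+s$. So $Z$ is determined by $S\setminus T$ together with any
\[
u=t+s+1-|S\setminus T|\le t-\ell+3s
\]
of its other elements. The number of choices for $Z$ is therefore at most
\[
\binom nu\le e^{Lu}\frac{t^u}{u!}\le e^{L(t-\ell)+(3A+1)t}.
\]
Given $T$ and $Z$, there are at most $4^t$ pairs $(I,J)$. Each has weight at most $1/|\Omega|\le e^{-Lt}$. Thus $p(S)\le e^{Ct-L\ell}$.

Since $p$ decreases under inclusion, $p(S)\le e^{Ct-L\min(|S|,t)}$ for all $S$. Finally $\sum_Sp(S)\le4^t$, because $|I\cup J|\le2t$. The last two bounds prove the lemma.
\end{proof}

Call an integer $N$ \emph{admissible} if $\tau/3\le N/n\le1-\tau/3$. For $Y\subseteq[n]$ of admissible size $N=qn$, put
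\[
\nu[Y]=\sum_{I,J\subseteq Y}\nu(I,J),\qquad \xi_i=\frac{\one_Y(i)}q-1 .
\]
We have $m(\xi)=0$ and $\|\xi\|^2=(1-q)/q$. Hence, for $\lambda\in\CC$,
\begin{equation}\label{eq:xi}
m\bigl(|1+\lambda\xi|^2\bigr)\le e^{|\lambda|^2/q}.
\end{equation}
For functions on $\Omega$ let $B(\phi,\phi')=\sum_{I,J}\nu(I,J)\phi(I)\phi'(J)$. Define
\[
\phi_\lambda(I)=\prod_{i\in I}(1+\lambda\xi_i),\qquad
\Phi_Y(\lambda,\mu)=B(\phi_\lambda,\phi_\mu).
\]
Since $\phi_1(I)=q^{-t}\one_{\{I\subseteq Y\}}$,
\begin{equation}\label{eq:Phi11}
\Phi_Y(1,1)=q^{-2t}\nu[Y].
\end{equation}

\section{High moments}\label{sec:moments}

For a random variable $X$ and real $k\ge1$ write $\|X\|_{(k)}=(\E|X|^k)^{1/k}$.

\begin{proposition}\label{prop:moment}
There is $c>0$ such that the following holds with $k=cn/t$. If $N$ is admissible, $Y$ is a uniformly random $N$-subset of $[n]$, and $\lambda,\mu\in\CC$ satisfy $|\lambda|,|\mu|\le2$, then
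\[
\|\Phi_Y(\lambda,\mu)\|_{(k)}\le e^{o(t)} .
\]
\end{proposition}

It will be essential that $k$ has the same order as the number of zero-sum sets we want. We first prove a Gaussian version.

\begin{lemma}\label{lem:gauss}
Let $F(v)=\sum_Sc_Sv^S$ be a multilinear polynomial of degree at most $2t$ in $n$ variables, with complex coefficients. Suppose that
\begin{align}
|F(v)|&\le\exp\bigl(o(t)+C_0t(|m(v)|+\|v\|^2)\bigr)&&(v\in\CC^n),\label{eq:F1}\\
\sum_{|S|=\ell}|c_S|^2&\le\exp\bigl(C_0t-L\min(\ell,t)\bigr)&&(\ell\ge0).\label{eq:F2}
\end{align}
Let $G$ be a standard Gaussian vector in $\R^n$. There is $c>0$, depending only on $C_0$, such that for $k=cn/t$,
\[
\bigl\|F(G)\,\one_{\{|m(G)|\le1/L\}}\bigr\|_{(k)}\le e^{o(t)} .
\]
\end{lemma}

\begin{proof}
For integers $a,b\ge0$ with $a+b\le2t$, put
\[
R_{a,b}(x)=\sum_{|T|=b}\Bigl|\sum_{|S|=a,\ S\cap T=\emptyset}c_{S\cup T}\,x^S\Bigr|^2 .
\]
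The monomials $G^S$ are orthonormal, so $\E R_{a,b}(G)=\binom{a+b}b\sum_{|S|=a+b}|c_S|^2$. Let $\cA$ be the closed set of $x\in\R^n$ such that $\|x\|\le2$, $|m(x)|\le1/L$, and
\[
R_{a,b}(x)\le(4e)^t\exp\bigl(C_0t-L\min(a+b,t)\bigr)\quad\text{for all }a,b .
\]
By \eqref{eq:F2} and Markov's inequality,
\[
\PP(G\notin\cA)\le\tfrac14+L^2/n+(2t+1)^2e^{-t}\le\tfrac12 .
\]

Let $v\in\R^n$ satisfy $|m(v)|\le1/L$. Write $v=x+y$, where $x$ is a point of $\cA$ nearest to $v$. Then $|m(y)|\le2/L$ and $n\|y\|^2=d(v,\cA)^2$. Let $F_{a,b}$ be the coefficient of $z^aw^b$ in $F(zx+wy)$, so that $F(v)=\sum_{a,b}F_{a,b}$. Cauchy's estimate on the circles $|z|=\rho_1$, $|w|=\rho_2$, together with \eqref{eq:F1}, gives
\begin{equation}\label{eq:cauchy}
|F_{a,b}|\le\rho_1^{-a}\rho_2^{-b}
\exp\Bigl(o(t)+C_0t\Bigl(\frac{\rho_1+2\rho_2}L+8\rho_1^2+2\rho_2^2\|y\|^2\Bigr)\Bigr).
\end{equation}
We claim that $|F_{a,b}|\le\exp(o(t)+C_1t\|y\|^2)$, with $C_1$ depending only on $C_0$.

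\emph{Case 1: $a<t/\sqrt L$.} Use \eqref{eq:cauchy} with $\rho_1=1/L$ and $\rho_2=1$. Here $\rho_1^{-a}\le\exp(t\ln L/\sqrt L)=e^{o(t)}$.

\emph{Case 2: $b>t/2$.} Use \eqref{eq:cauchy} with $\rho_1=1$ and $\rho_2=e^{16C_0}$. The factor $\rho_2^{-b}\le e^{-8C_0t}$ cancels the term $8C_0t\rho_1^2$.

\emph{Case 3: $a\ge t/\sqrt L$ and $b\le t/2$.} By Cauchy--Schwarz,
\[
|F_{a,b}|^2\le R_{a,b}(x)\sum_{|T|=b}(y^T)^2
\le R_{a,b}(x)\frac{(n\|y\|^2)^b}{b!}\le R_{a,b}(x)\,e^{Lb+t\|y\|^2}.
\]
Now $\min(a+b,t)-b=\min(a,t-b)\ge t/\sqrt L$. As $x\in\cA$, we obtain
\[
|F_{a,b}|^2\le\exp\bigl(Ct-t\sqrt L+t\|y\|^2\bigr)\le e^{t\|y\|^2}.
\]

This proves the claim. Summing over at most $(2t+1)^2$ pairs $(a,b)$ gives
\[
|F(v)|\le\exp\bigl(o(t)+C_1t\,d(v,\cA)^2/n\bigr).
\]
Raise this to the power $k=n/(4C_1t)$ and apply \eqref{eq:gauss}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
Let $G$ be a standard Gaussian vector in $\R^n$. Choose $u_0$ with $\PP(G_1>u_0)=q$, and put $\sigma=(1-q)\sqrt{2\pi}\,e^{u_0^2/2}$. Then
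\begin{equation}\label{eq:cond}
\E[\sigma G_i\mid G_i>u_0]=\frac{1-q}q,\qquad \E[\sigma G_i\mid G_i\le u_0]=-1 .
\end{equation}
These are the two possible values of $\xi_i$. For both of them
\[
(1+\lambda\xi_i)(1+\mu\xi_i)=a_0+a_1\xi_i,\qquad
a_0=1+\lambda\mu\frac{1-q}q,\quad a_1=\lambda+\mu+\lambda\mu\frac{1-2q}q .
\]
The numbers $\sigma,|a_0|,|a_1|$ are bounded in terms of $\tau$. Define the multilinear polynomial
\[
F(v)=\sum_{I,J}\nu(I,J)\prod_{i\in I\setminus J}(1+\lambda\sigma v_i)
\prod_{i\in J\setminus I}(1+\mu\sigma v_i)\prod_{i\in I\cap J}(a_0+a_1\sigma v_i).
\]

\emph{The hypotheses of Lemma \ref{lem:gauss}.} The coefficients of $F$ satisfy $|c_S|\le e^{Ct}p(S)$, so Lemma \ref{lem:spread} gives \eqref{eq:F2}. By Cauchy--Schwarz and the symmetry of $\nu$, we have $|F(v)|^2\le P_\lambda P_\mu$, where
\[
P_\lambda=\sum_{I,J}\nu(I,J)\prod_{i\in I\setminus J}|1+\lambda\sigma v_i|^2\prod_{i\in I\cap J}|a_0+a_1\sigma v_i| .
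\]
Put $w_i=|1+\lambda\sigma v_i|^2+|a_0+a_1\sigma v_i|/L$. By \eqref{eq:int}, each summand of $P_\lambda$ is at most $\nu(I,J)L^sw^I$. By \eqref{eq:row} and Maclaurin's inequality, $P_\lambda\le L^sm(w)^t$. Moreover
\[
L^s\le e^{At\ln L/L}=e^{o(t)},\qquad m(w)\le1+C\bigl(|m(v)|+\|v\|^2+1/L\bigr).
\]
The same applies to $P_\mu$, and \eqref{eq:F1} follows. Lemma \ref{lem:gauss} now provides $c$, independent of $N,\lambda,\mu$, such that $H=|F(G)|\one_{\{|m(G)|\le1/L\}}$ satisfies $\|H\|_{(k)}\le e^{o(t)}$.

\emph{From Gaussians to subsets.} Let $X=\{i:G_i>u_0\}$, and condition on $X=Y$ for a fixed $N$-set $Y$. The $G_i$ remain independent. By \eqref{eq:cond} and multilinearity,
\[
\Phi_Y(\lambda,\mu)=\E[F(G)\mid X=Y].
\]
Each conditional density is at most $3/\tau$ times the Gaussian density, so the $G_i$ are uniformly sub-Gaussian. The conditional mean of $m(G)$ is $m(\xi)/\sigma=0$. Hoeffding's inequality gives
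\[
\PP\bigl(|m(G)|>1/L\mid X=Y\bigr)\le2e^{-n/(CL^2)} .
\]
Also $\E[|F(G)|^2\mid X=Y]\le e^{Ct}$. Indeed, $\nu$ has mass at most $1$, and each product in $F(G)$ has at most $2t$ independent factors with bounded second moments. Since $n/(tL^2)=e^L/L^2\to\infty$, Cauchy--Schwarz yields
\[
|\Phi_Y(\lambda,\mu)|\le1+\E[H\mid X=Y].
\]
Given $|X|=N$, the set $X$ is uniform. Also $\PP(|X|=N)\ge1/(n+1)$, since $N=qn$ is a mode of the binomial variable $|X|$. By the inequalities of Minkowski and Jensen,
\[
\|\Phi_Y(\lambda,\mu)\|_{(k)}\le1+(n+1)^{1/k}\|H\|_{(k)}\le e^{o(t)},
\]
because $\ln(n+1)/k=t\ln(n+1)/(cn)=o(t)$.
\end{proof}

From now on $k=cn/t$ is as in Proposition \ref{prop:moment}.

\section{Almost every subset contains a short zero-sum set}\label{sec:lower}

\begin{proposition}\label{prop:lower}
There is $c'>0$ such that, for every admissible $N=qn$, all but a fraction $e^{-c'n}$ of the $N$-subsets $Y$ of $[n]$ satisfy $\nu[Y]\ge q^{2t}e^{-o(t)}$.
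\end{proposition}

\begin{proof}
Fix $\gamma\in(0,1)$ with $\gamma\ln(1/\gamma)+3\gamma/\tau\le\eta/8$. Expand $\phi_\lambda=\sum_{a=0}^t\lambda^a\phi^{(a)}$, and let
\[
h=\sum_{a\le\gamma t}\phi^{(a)} .
\]
This is a real function on $\Omega$ depending on $Y$. We show that $B(h,h)$ is almost always close to $\Phi_Y(1,1)$, and that it is never small.

\emph{Step 1: truncation.} The number $B(\phi^{(a)},\phi^{(b)})$ is the coefficient of $\lambda^a\mu^b$ in $\Phi_Y(\lambda,\mu)$. Cauchy's formula on $|\lambda|=|\mu|=2$, Minkowski's inequality and Proposition \ref{prop:moment} give
\[
\|B(\phi^{(a)},\phi^{(b)})\|_{(k)}\le2^{-a-b}e^{o(t)} .
\]
Summing over $\max(a,b)>\gamma t$, we get $\|\Phi_Y(1,1)-B(h,h)\|_{(k)}\le8\cdot2^{-\gamma t}e^{o(t)}\le2^{-3\gamma t/4}$. By Markov's inequality,
\begin{equation}\label{eq:trunc}
|\Phi_Y(1,1)-B(h,h)|\le2^{-\gamma t/2}
\end{equation}
except with probability at most $2^{-\gamma tk/4}=e^{-c'n}$, where $c'=c\gamma(\ln2)/4$. The remaining steps hold for every $Y$.

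\emph{Step 2: the norm of $h$.} Maclaurin's inequality and \eqref{eq:xi} give $\|\phi_\lambda\|^2\le e^{|\lambda|^2t/q}$. Cauchy's formula on $|\lambda|=\sqrt\gamma$ then gives $\|\phi^{(a)}\|\le\gamma^{-a/2}e^{\gamma t/(2q)}$. By the choice of $\gamma$,
\begin{equation}\label{eq:hnorm}
\|h\|\le(t+1)e^{\eta t/16}\le e^{\eta t/8}.
\end{equation}

\emph{Step 3: the mean of $h$.} We have
\[
m(\phi_1)=q^{-t}\binom Nt\Big/\binom nt\ge(1-t/N)^t=e^{-o(t)} .
\]
The mean $m(\phi^{(a)})$ equals $\binom{n-a}{t-a}/\binom nt$, which is at most $(t/n)^a$, times the coefficient of $z^a$ in $\prod_{i=1}^n(1+z\xi_i)$. On the circle $|z|=2t/n$ this product has modulus at most $e^{2t^2/(qn)}=e^{o(t)}$, by the AM--GM inequality and \eqref{eq:xi}. Hence $|m(\phi^{(a)})|\le2^{-a}e^{o(t)}$. Subtracting the terms with $a>\gamma t$ from $m(\phi_1)$, we get $m(h)\ge e^{-o(t)}$. By \eqref{eq:small}, \eqref{eq:hnorm} and Cauchy--Schwarz,
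\[
m(h\one_{\Omega_0})\ge m(h)-e^{-\eta t/4}\|h\|\ge m(h)-e^{-\eta t/8}\ge e^{-o(t)} .
\]

\emph{Step 4: positivity.} Summing over the large classes $Q$ and using Cauchy--Schwarz,
\begin{align*}
B(h,h)&=\frac1{|\Omega|}\sum_Q\frac1{|Q|}\Bigl[\Bigl(\sum_{I\in Q}h(I)\Bigr)^2-\sum_{I\in Q}h(I)^2\Bigr]\\
&\ge m(h\one_{\Omega_0})^2-e^{-\eta t/2}\|h\|^2
\ \ge\ m(h\one_{\Omega_0})^2-e^{-\eta t/4}\ \ge\ e^{-o(t)} .
\end{align*}
Together with \eqref{eq:trunc} and \eqref{eq:Phi11}, this proves the proposition.
\end{proof}

\section{Proof of the packing theorem}\label{sec:count}

Let $M=\lceil(1-\tau)n/(2t)\rceil$ and $N_0=\lfloor(1-\tau/3)n\rfloor$. All integers in $[N_0-2tM,N_0]$ are admissible. For $0\le i\le M$ we construct an integer $N_i\in[N_0-2ti,N_0]$ and a non-empty family $\cW_i$ of $N_i$-subsets of $[n]$ with the following property:
\begin{quote}
the complement of each $W\in\cW_i$ contains $i$ pairwise disjoint zero-sum sets, each of size at most $2t$.
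\end{quote}
The case $i=M$ is Theorem \ref{thm:pack}. Write $|\cW_i|=e^{-\Delta_i}\binom n{N_i}$. Let $\cW_0$ consist of all $N_0$-sets, so that $\Delta_0=0$.

Suppose that $i<M$, that $\cW_i$ has been constructed, and that
\begin{equation}\label{eq:ind}
\Delta_i\le c'n-\ln2 .
\end{equation}
Write $N=N_i=qn$. Consider the triples $(W,I,J)$ with $W\in\cW_i$, $I,J\subseteq W$ and $\nu(I,J)>0$, and give each the weight $\nu(I,J)$. By \eqref{eq:ind}, at least half of the members of $\cW_i$ satisfy the bound in Proposition \ref{prop:lower}. By \eqref{eq:int}, $|I\cup J|$ takes at most $s+1=e^{o(t)}$ values. So there is $u\in[2t-s,2t]$ such that the triples with $|I\cup J|=u$ have total weight
\begin{equation}\label{eq:fwd}
\Sigma\ge e^{-\Delta_i}\binom nN q^{2t}e^{-o(t)} .
\end{equation}
Let $N_{i+1}=N'=N-u=q'n$, and let $\cW_{i+1}$ consist of the sets $W'=W\setminus(I\cup J)$ arising from these triples. This family has the required property, the new zero-sum set being $I\triangle J$.

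Now count the same triples backwards. A triple is determined by $(W',I,J)$, and $I,J$ lie in $Y=[n]\setminus W'$, a set of admissible size $(1-q')n$. By \eqref{eq:Phi11}, H\"older's inequality and Proposition \ref{prop:moment},
\begin{equation}\label{eq:bwd}
\Sigma\le\sum_{W'\in\cW_{i+1}}\nu\bigl[[n]\setminus W'\bigr]
\le e^{-(1-1/k)\Delta_{i+1}}\binom n{N'}(1-q')^{2t}e^{o(t)} .
\end{equation}
We have $\binom nN/\binom n{N'}\ge((1-q)/q)^u$. Since $2t-u\le s=o(t)$ and $q-q'\le2t/n=o(1)$,
\[
\frac{\binom nN q^{2t}}{\binom n{N'}(1-q')^{2t}}
\ge\Bigl(\frac q{1-q}\Bigr)^{2t-u}\Bigl(\frac{1-q}{1-q'}\Bigr)^{2t}\ge e^{-o(t)} .
\]
Comparing \eqref{eq:fwd} with \eqref{eq:bwd}, we obtain
\[
(1-1/k)\,\Delta_{i+1}\le\Delta_i+\zeta t
\]
for some positive $\zeta=o(1)$ independent of $i$.

As long as the construction continues, induction gives $\Delta_i\le i\zeta t(1-1/k)^{-i}$. Since $i\le M\le n/t=k/c$ and $(1-1/k)^{-1}\le e^{2/k}$, it follows that
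\[
\Delta_i\le\zeta e^{2/c}n=o(n).
\]
Hence \eqref{eq:ind} holds at every step, and the construction reaches $i=M$. \qed

\section{Proof of Theorem \ref{thm:main}}

Put $\varepsilon'=\varepsilon\ln2$, $R=r\ln2$, $\Lambda=\ln(2j)$, and
\[
n=\Bigl\lfloor\frac{2jR}{\Lambda+1-\varepsilon'}\Bigr\rfloor
=\Bigl\lfloor\frac{2jr}{\log_2(2ej)-\varepsilon}\Bigr\rfloor .
\]
Let $g_1,\dots,g_n\in\F_2^r$. We must find $j$ disjoint zero-sum sets. In this section $o(1)$ refers to $j\to\infty$ and $R/\Lambda^2\to\infty$, with $\varepsilon$ fixed.

The function $\omega(\theta)=\theta(2-\ln\theta)$, with $\omega(0)=0$, is continuous and increasing on $[0,1]$. Fix $\eta,\tau\in(0,1/2)$ with $2\eta+\omega(\tau)\le\varepsilon'/2$.

For $-2\ln\Lambda\le x\le2$ let $t(x)=\lceil R/(\Lambda+x)\rceil$. Then $R\le(\Lambda+x)t(x)\le R+\Lambda+2$. Uniformly in $x$ we have $t(x)\sim R/\Lambda$, $n/t(x)\sim2j$, and
\begin{equation}\label{eq:t}
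R/t(x)=\Lambda+x-o(1).
\end{equation}
Suppose that $\theta n$ is an integer and $\Lambda^{-2}\le\theta\le1$. Both $t(x)$ and $\theta n/t(x)$ tend to infinity, so Stirling's formula gives
\begin{equation}\label{eq:stirling}
\ln\binom{\theta n}{t(x)}=t(x)\bigl(\Lambda+1+\ln\theta+o(1)\bigr)
\ge R+t(x)\bigl(1+\ln\theta-x-o(1)\bigr).
\end{equation}

We use the greedy method only on a small remainder, in the following form.

\begin{lemma}\label{lem:greedy}
For $0\le\theta\le1$, any set of $\theta n$ indices contains at least
$\frac n{2R}\bigl(\theta(\Lambda+1)-\omega(\theta)-o(1)\bigr)$ pairwise disjoint zero-sum sets.
\end{lemma}

\begin{proof}
Let $\psi(y)=y(\Lambda+1)-\omega(y)$, so that $\psi'(y)=\Lambda+\ln y$. Suppose that $yn$ indices remain, with $y\ge\Lambda^{-2}$, and let $t=t(\ln y)$. By \eqref{eq:stirling}, two distinct $t$-sets of remaining indices have the same sum. Remove their symmetric difference, which is a zero-sum set. As $\psi'$ is increasing, this lowers $\psi(y)$ by at most
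\[
(2t/n)(\Lambda+\ln y)\le2(R+\Lambda+2)/n .
\]
We stop when $y<\Lambda^{-2}$, and then $\psi(y)\le1/\Lambda$. So the number of steps is at least $(\psi(\theta)-1/\Lambda)\,n/(2(R+\Lambda+2))$. The lemma follows because $|\psi(\theta)|=O(\Lambda)$ and $\Lambda^2/R=o(1)$.
\end{proof}

Starting from $[n]$, remove zero-sum sets of size at most $2t(2)$ for as long as possible. Let $\theta n$ indices remain. By \eqref{eq:t}, the number of sets removed is at least
\begin{equation}\label{eq:stage1}
\frac n{2R}\bigl((1-\theta)(\Lambda+2)-o(1)\bigr).
\end{equation}
We claim that these can be extended to a family of at least
\begin{equation}\label{eq:goal}
\frac n{2R}\bigl(\Lambda+1-2\eta-\omega(\tau)-o(1)\bigr)
\end{equation}
disjoint zero-sum sets. If $\theta<\tau$, this follows from \eqref{eq:stage1} and Lemma \ref{lem:greedy}.

Let $\theta\ge\tau$. Put
\[
x=1+\ln\theta-2\eta\in[\ln\tau,1],\qquad t=t(x),\qquad s=t-t(2)+1\ge1 .
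\]
We apply Theorem \ref{thm:pack} to the remaining $\theta n$ terms. Condition (a) follows from \eqref{eq:stirling}. Condition (b) holds because every remaining zero-sum set has more than $2t(2)$ elements. Finally,
\[
s\le\bigl(2+\ln(1/\tau)+o(1)\bigr)\frac R{\Lambda^2},\qquad
\frac t{\ln(\theta n/t)}\sim\frac R{\Lambda^2},
\]
so we may take $A=3+\ln(1/\tau)$.

We obtain $M=\lceil(1-\tau)\theta n/(2t)\rceil$ further disjoint zero-sum sets of size at most $2t$. Define $\theta'$ by $\theta'n=\theta n-2tM$. Then $0\le\theta'\le\tau$, and $M=(\theta-\theta')n/(2t)$. At least $\theta'n$ indices are still unused, and we apply Lemma \ref{lem:greedy} to $\theta'n$ of them. By \eqref{eq:t} and \eqref{eq:stage1}, the three stages give at least $\frac n{2R}(\Gamma-o(1))$ sets, where
\begin{align*}
\Gamma&=(1-\theta)(\Lambda+2)+(\theta-\theta')(\Lambda+1+\ln\theta-2\eta)+\theta'(\Lambda+1)-\omega(\theta')\\
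&\ge\Lambda+1+(1-\theta+\theta\ln\theta)-2\eta-\omega(\tau).
\end{align*}
Since $1-\theta+\theta\ln\theta\ge0$, this proves \eqref{eq:goal}.

When $j$ and $R/\Lambda^2$ are large enough, the quantity \eqref{eq:goal} is at least
\[
\frac n{2R}(\Lambda+1-\varepsilon')\ge j-\frac{\Lambda+1}{2R}>j-1 .
\]
So there are $j$ disjoint zero-sum sets. \qed

\section{Comparison with earlier bounds, and sharpness}\label{sec:compare}

\subsection*{Proof of \eqref{eq:high}}
For the Hamming bound, $1-f(\delta)$ is the binary entropy of $\delta/2$, and \eqref{eq:high} is immediate. For $0<\delta<\frac12-\frac1\pi$, Salmon \cite[Theorem 1.1]{Sal} proves that the Delsarte rate is given parametrically by
\[
\delta=\frac12-\frac{\mathbf E}\pi,\qquad
\cJ(\delta)=\frac12+\frac1{\ln2}\Bigl(\frac{\ln\kappa}4+\frac{(1-\kappa^2)\mathbf K\mathbf K'}{2\pi}\Bigr).
\]
Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $\kappa\in(0,1)$, and $\mathbf K'$ is $\mathbf K$ at the modulus $\sqrt{1-\kappa^2}$. With $\ell=\ln(4/\kappa)$, the standard expansions at $\kappa=0$ are
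\[
\mathbf K=\frac\pi2\Bigl(1+\frac{\kappa^2}4\Bigr)+O(\kappa^4),\quad
\mathbf E=\frac\pi2\Bigl(1-\frac{\kappa^2}4\Bigr)+O(\kappa^4),\quad
\mathbf K'=\ell+\frac{\kappa^2}4(\ell-1)+O(\kappa^4\ell).
\]
Thus $\delta=\kappa^2/8+O(\kappa^4)$ and $(1-\cJ(\delta))\ln2=\kappa^2(2\ell+1)/16+O(\kappa^4\ell)$. That is,
\begin{equation}\label{eq:J}
1-\cJ(\delta)=\frac\delta2\log_2\frac{2e}\delta+O\Bigl(\delta^2\ln\frac1\delta\Bigr).
\end{equation}

\subsection*{Proof of \eqref{eq:old}}
Let $f$ satisfy \eqref{eq:high}, and put $\delta_j=u_j/U_j$ in \eqref{eq:rec}. If $U_j$ were bounded, then $\delta_j\to0$, contradicting $U_j(1-f(\delta_j))=1$. So $U_j\to\infty$. Hence $f(\delta_j)\to1$ and $\delta_j\to0$. Now \eqref{eq:high} gives
\begin{equation}\label{eq:uj}
2/u_j=\log_2(2e/\delta_j)+o(1).
\end{equation}
As $U_j=u_j/\delta_j$, we get $\ln U_j\sim\ln(1/\delta_j)$, and so $u_j\log_2U_j\to2$. The increments of $U_j\log_2U_j$ therefore tend to $2$. Thus $U_j\log_2U_j\sim2j$, and $1/\delta_j=U_j/u_j\sim j$. Substituting in \eqref{eq:uj} and summing,
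\[
\frac{U_j}{2\ln2}=\sum_{i\le j}\frac1{\ln(2ei)}+o\Bigl(\frac j{(\ln j)^2}\Bigr)
=\frac j{\ln(2ej)}+\frac{(1+o(1))j}{(\ln j)^2}=\frac j{\ln(2j)+o(1)} .
\]

\subsection*{Proof of Corollary \ref{cor:sharp}}
(1) The upper bound is Theorem \ref{thm:main}. For the lower bound let $b=\lceil\log_2(3jr)\rceil$ and $t=\lfloor r/b\rfloor$. The vectors $(x,x^3,\dots,x^{2t-1})$, for non-zero $x\in\F_{2^b}$, lie in a binary space of dimension $bt\le r$. By the BCH bound \cite[Chapter 7]{MS}, every zero-sum set among them has at least $2t+1$ elements. Choose $(2t+1)j-1\le2^b-1$ of these vectors. They do not contain $j$ disjoint zero-sum sets. In the stated range $b\sim\log_2j$ and $t\to\infty$, so
\[
\Dav_j(C_2^r)\ge(2t+1)j\sim\frac{2jr}{\log_2j}.
\]

(2) Theorem \ref{thm:main} gives $1/\beta_j\ge(\log_2(2ej)-o(1))/(2j)$. By \eqref{eq:J}, this is the first inequality. A linear code of length $n$, redundancy $r_n$ and minimum distance greater than $n/j$ has no $j$ non-zero words with disjoint supports. Hence $\Dav_j(C_2^{r_n})>n$. Letting $n\to\infty$, which forces $r_n\to\infty$, gives the second inequality.

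If Theorem \ref{thm:main} held with a constant $a>2e$ in place of $2e$, the second inequality would give $\red(1/j)\ge(\log_2(aj)-o(1))/(2j)$. By \eqref{eq:J}, this exceeds $1-\cJ(1/j)$ for all large $j$. \qed

\end{document}
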